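\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cm}{\mathcal M}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\Large\bf Stable Homology for Operator Algebras:\\[.15in]
A Short Proof of the K\"unneth Formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\begin{abstract}
Power's K\"unneth formula for the stable homology of the tensor product
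of a digraph algebra and a unital $C^*$-algebra is proved by writing
down the isomorphism and its inverse. The argument does not need the
distinguished subalgebra to be abelian, or the map it induces on $K_0$
to be regular. For an arbitrary unital self-adjoint subalgebra the
coefficient group is the image of that map.
\end{abstract}

\bigskip

The stable homology groups $H_n(\ca;\cc)$ of Power \cite{II} record the
cycles that can be formed from partial isometries over an operator
algebra $\ca$, subject to their normalising a self-adjoint subalgebra
$\cc$. The basic result of the theory \cite[Theorem 2.1]{II} ties these
groups to simplicial homology and to $K$-theory. It is the formula
\[
H_n(A(G)\ot\cb;\ \IC^{|G|}\ot C)\ \cong\ H_n(\Delta(G))\ot_\ZZ K_0(\cb),
\]
in which $A(G)$ is a digraph algebra, $\cb$ is a unital $C^*$-algebra, and
$C$ is an abelian unital self-adjoint subalgebra for which
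$K_0C\to K_0\cb$ is a {\em regular surjection}. This last condition asks
that every projection class over $\cb$ be represented in $M_\infty(C)$,
and that projections of $M_\infty(C)$ which are equivalent over $\cb$ be
equivalent through a partial isometry normalising $M_\infty(C)$.

The proof in \cite{II} proceeds by reduction. A matrix unit system is
split repeatedly, by means of an observation on $2\times2$ operator
matrices. The matrix units lying over different vertices are then matched
up, so that each piece can be conjugated into an algebra
$A(G)\ot M_m\ot q$. After this the presentation of the homology group is
cut down in stages, and here one has to know that the discarded
generators impose no further relations on those which remain. Finally
regularity is used to recognise $K_0(\cb)$.

The idea of the present proof is to count multiplicities instead. For a
normalising system $(f_{kl})$ with base index $o$, and a map $\phi$ from
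its indices to the vertices of $G$, the product
\[
p_\phi=\prod_k f_{ok}\,e_{\phi(k)}\,f_{ko},\qquad e_i=e_{ii}\ot 1,
\]
is a projection. Its $K_0$ class is the multiplicity with which $\phi$
occurs in the system, and the isomorphism is
\[
g\ \longmapsto\ \sum_\phi \phi_*(g)\ot[p_\phi].
\]
The same products give the whole splitting in one step. No system has to
be brought to a normal form, and no presentation has to be reduced, since
the defining relations can be checked directly on the formula.
Commutativity and regularity are not used.

Section 1 recalls the definition of stable homology and fixes notation
for its generators. Section 2 contains the proof. As a consequence of the
weaker hypotheses we also obtain the identification for subalgebras of
II$_1$ factors in \cite[Theorem 2.2(i)]{II}, which has a separate proof
there.

Some comments on earlier work are in order. The idea of splitting along
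the projections $e_i$, and the use of the algebras $A(G)\ot q$ as
generators, are taken from \cite{II}. Integer multiplicities of rigid
embeddings, and their effect on homology, appear in section 3 of
\cite{II}; for their later role in classification see Donsig and Power
\cite{DP} and Power \cite{matroid}. In \cite{III} Power obtains a formula
of the same shape for lexicographic products with triangular subalgebras
of Cuntz algebras. The abstract of that paper, on which we rely here,
describes the method as one of simplicial homotopy reductions, and the
last step of our proof, a mapping cylinder construction, is a reduction
of this general kind. The formula for the isomorphism is analogous to the
generalised trace which implements Morita invariance in Hochschild
homology \cite[Section 1.2]{Lod}. We know of no proof of the tensor
product formula other than that of \cite{II}, and our references are to
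the arXiv text.

We use the following terminology. A {\em digraph} is a reflexive
transitive relation on a finite set. If $G$ is a digraph on $d$ vertices
then $A(G)\subseteq M_d$ is the span of the matrix units $e_{ij}$ with
$(i,j)\in G$. The simplices of the complex $\Delta(G)$ are the sets of
vertices any two of which are joined by an edge, in one direction or the
other. A {\em digraph map} is a map of vertices which takes edges to
edges. Such a map $\phi$ is simplicial, and so induces a map $\phi_*$ on
integral homology. Write $i\equiv j$ if $(i,j)$ and $(j,i)$ are both
edges, and $\phi\equiv\psi$ if $\phi(k)\equiv\psi(k)$ for all $k$. For
digraph maps,
\begin{equation}\label{contig}
\phi\equiv\psi\quad\Longrightarrow\quad\phi_*=\psi_*.
\end{equation}
Indeed, by transitivity $\phi(S)\cup\psi(S)$ is a simplex whenever $S$
is. That is, the maps are contiguous, and contiguous maps agree on
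homology \cite[Section 12]{Mun}. Lastly, $M_\infty(\ca)$ is the union of
the algebras $M_N(\ca)$, unitaries over $\ca$ are taken in its
unitisation, and a unital subalgebra is one containing the unit of the
larger algebra.

\section{Formulation by Matrix Units}

Let $\cc\subseteq\ca$ be unital subalgebras of a $C^*$-algebra $\ce$,
with $\cc$ self-adjoint, and put $\cd=M_\infty(\cc)$. An element $v$ of
$M_\infty(\ce)$ is {\em normalising} if $v\cd v^*$ and $v^*\cd v$ lie in
$\cd$. The normalising elements include those of $\cd$, and are closed
under products and adjoints.

A {\em system} is a finite family $F=(f_{kl})_{k,l\in I}$ of nonzero
normalising matrix units in $M_\infty(\ce)$. Its diagonal elements lie in
$\cd$, because $\cc$ is unital. It has a digraph and homology groups
\[
R(F)=\{(k,l): f_{kl}\in M_\infty(\ca)\},\qquad
H_n(F)=H_n(\Delta(R(F))).
\]
Given a base index $o\in I$ and a nonzero projection $p\le f_{oo}$ in
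$\cd$, we may cut $F$ down to the system
\[
F^p=(f_{ko}\,p\,f_{ol})_{k,l\in I}.
\]
We have $R(F)\subseteq R(F^p)$, since
$f_{ko}pf_{ol}=(f_{ko}pf_{ok})f_{kl}$ and the first factor is in $\cd$.
The image in $H_n(F^p)$ of an element $g$ of $H_n(F)$ is again written
$g$.

\begin{definition}[Power \cite{II}]\label{def}
The {\em stable homology group} $H_n(\ca;\cc)$ is the quotient of
$\bigoplus_F H_n(F)$ by the following relations, in which $[F,g]$ denotes
the class of $g\in H_n(F)$.
\begin{itemize}
\item[(a)] (inclusion) $[F,g]=[F',\iota_*g]$ if $F$ is a subsystem of
$F'$ and $\iota$ is the corresponding injection of index sets.
\item[(b)] (decomposition) $[F,g]=\sum_r[F^{p_r},g]$ if $f_{oo}$ is the
sum of finitely many nonzero orthogonal projections $p_r$ in $\cd$.
\item[(c)] (conjugacy) $[F,g]=[uFu^*,g]$ if $u$ is a unitary over
$\ca\cap\ca^*$ and $uFu^*$ is again a system.
\end{itemize}
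\end{definition}

\begin{remark}
This differs from the definition in \cite{II} only in bookkeeping. There
the summands are attached to conjugacy classes of the digraph algebras
$A=\mathrm{span}\{f_{kl}:(k,l)\in R(F)\}$. Relation (c) makes the same
identifications, because a unitary carrying $A$ onto $A'$ can be adjusted
by a unitary of $A'\cap A'^*$ so that it carries matrix units to matrix
units. Relation (b) is the iterated form of the two-term relation of
\cite{II}, with each piece included in the largest digraph algebra its
matrix units support. In either description (a) expresses a generator as
the sum of its parts on the components of the digraph, and all the
relations act component by component. Thus only connected digraphs
matter. In particular nothing changes if one admits direct sums of
systems, or takes $\ce=C^*(\ca)$.
\end{remark}

\section{Identification of the Homology Groups}

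When $K_0C\to K_0\cb$ is surjective, and in particular when it is a
regular surjection, the group $K$ below is $K_0(\cb)$. The following
theorem therefore contains \cite[Theorem 2.1]{II}.

\begin{theorem}\label{main}
Let $G$ be a digraph, let $C$ be any unital self-adjoint subalgebra of a
unital $C^*$-algebra $\cb$, and let $K$ be the subgroup of $K_0(\cb)$
generated by the classes of the projections in $M_\infty(C)$. Then, for
all $n\ge0$,
\[
H_n(A(G)\ot\cb;\ \IC^{|G|}\ot C)\ \cong\ H_n(\Delta(G))\ot_\ZZ K.
\]
\end{theorem}

\begin{proof}
Let $V$ be the vertex set of $G$, let $d=|V|$, and put $\ca=A(G)\ot\cb$,
$\cc=\IC^d\ot C$ and $\ce=M_d\ot\cb$. Identify $K_0(\ce)$ with
$K_0(\cb)$, so that $[e_{ii}\ot q]=[q]$. The projections $e_i=e_{ii}\ot1$
commute with $\cd=\IC^d\ot M_\infty(C)$ and multiply it into itself. We
construct mutually inverse maps
\[
\sigma:H_n(\Delta(G))\ot K\to H_n(\ca;\cc),\qquad
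\tau:H_n(\ca;\cc)\to H_n(\Delta(G))\ot K.
\]

\medskip\noindent{\em The map $\sigma$.}
A nonzero projection $q$ in $M_\infty(C)$ gives a system
$E_q=(e_{ij}\ot q)_{i,j\in V}$ with digraph $G$. For fixed $h$ in
$H_n(\Delta(G))$ the element $[E_q,h]$, taken to be zero if $q=0$, is
additive in $q$ by (b), and is invariant under unitary equivalence over
$\cb$ by (c). If $[q]=[q']$ in $K_0(\cb)$ then $q\oplus1_m$ and
$q'\oplus1_m$ are unitarily equivalent over $\cb$ for some $m$, and
cancellation gives $[E_q,h]=[E_{q'},h]$. Since $K$ is the group of
differences of the classes $[q]$, there is a homomorphism with
\[
\sigma(h\ot[q])=[E_q,h].
\]

\medskip\noindent{\em The map $\tau$.}
Let $F$ be a system with index set $I$ and base index $o$. For each $k$
the map $x\mapsto f_{ok}xf_{ko}$ is an isomorphism of $f_{kk}\cd f_{kk}$
onto $f_{oo}\cd f_{oo}$. Hence the elements $f_{ok}e_if_{ko}$, $i\in V$,
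are central projections of $f_{oo}\cd f_{oo}$ which partition $f_{oo}$.
The common refinement of these partitions consists of the projections
\[
p_\phi=\prod_{k\in I}f_{ok}\,e_{\phi(k)}\,f_{ko},\qquad \phi:I\to V.
\]
We discard those $\phi$ for which $p_\phi=0$. From the $k$th factor we
see that
\begin{equation}\label{range}
f_{ko}\,p_\phi=e_{\phi(k)}f_{ko}\,p_\phi .
\end{equation}
So if $(k,l)\in R(F)$ then $f_{ko}p_\phi f_{ol}$ is a nonzero element of
$e_{\phi(k)}M_\infty(\ca)e_{\phi(l)}$, and $(\phi(k),\phi(l))\in G$. Thus
$\phi$ is a digraph map from $R(F)$ to $G$, and we may put
\[
\tau[F,g]=\sum_\phi\phi_*(g)\ot[p_\phi].
\]
Changing the base index to $o'$ replaces $p_\phi$ by the equivalent
projection $f_{o'o}p_\phi f_{oo'}$, and leaves the sum unchanged. We check
the three relations.

(a) Take the base index in the subsystem $F$. Then $p_\phi$ is the sum of
the projections $p_{\phi'}$ of $F'$ for which $\phi'\iota=\phi$, and for
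each of these $\phi'_*(\iota_*g)=\phi_*(g)$.

(b) The projections for $F^{p_r}$ are the $p_rp_\phi$, and
$\sum_r[p_rp_\phi]=[p_\phi]$.

(c) By (\ref{contig}) we may collect together the terms for which $\phi$
lies in a given $\equiv$ class. Their total coefficient is the $K_0$
class of
\[
\sum_{\phi\equiv\psi}p_\phi=\prod_{k\in I}f_{ok}\,z_{\psi(k)}\,f_{ko},
\qquad\mbox{where}\quad z_i=\sum_{j\equiv i}e_j .
\]
The $z_i$ commute with $M_\infty(\ca\cap\ca^*)$. So replacing $F$ by
$uFu^*$ conjugates this projection by $u$, and preserves its class.

Hence $\tau$ is well defined. For the system $E_q$ the only $\phi$ which
occurs is the identity, with $p_\phi=e_{oo}\ot q$. Therefore
$\tau\sigma=\mathrm{id}$.

\medskip\noindent{\em The composition $\sigma\tau$.}
By (b) we have $[F,g]=\sum_\phi[F^{p_\phi},g]$. Fix $\phi$, and write
$p=p_\phi=e_{aa}\ot q$, where $a=\phi(o)$ and $q\in M_\infty(C)$. It
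remains to show that $[F^p,g]=\sigma(\phi_*(g)\ot[q])$.

To do this we adjoin a copy of $G$ to $F^p$. Choose $N$ so that $F$ lies
in $M_d\ot M_N(\cb)$, let $s\in M_\infty(\IC)$ be the partial isometry
which shifts the first $N$ coordinates to the next $N$, and put
\[
w_k=f_{ko}\,p\quad(k\in I),\qquad w_i=e_{ia}\ot sq\quad(i\in V).
\]
These are normalising partial isometries with common initial projection
$p$ and with orthogonal ranges. So $W=(w_xw_y^*)$ is a system, indexed by
the disjoint union of $I$ and $V$, and its subsystems on $I$ and $V$ are
$F^p$ and $E_{sqs^*}$. By (\ref{range}) the matrix unit
$w_kw_{\phi(k)}^*$ and its adjoint lie in
$e_{\phi(k)\phi(k)}\ot M_\infty(\cb)$, which is contained in
$M_\infty(\ca)$. That is, $k\equiv\phi(k)$ in $R(W)$. By (\ref{contig})
the digraph maps $k\mapsto k$ and $k\mapsto\phi(k)$ from $R(F)$ to $R(W)$
take $g$ to the same element of $H_n(W)$. Two applications of (a) now give
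\[
[F^p,g]=[E_{sqs^*},\phi_*(g)]=\sigma(\phi_*(g)\ot[q]).\qedhere
\]
\end{proof}

Since $C$ need not be abelian we may take $C=\cb$. Let $\cm$ be a II$_1$
factor, and let $\ca$ be the reflexive subalgebra of $\cm$ determined by a
finite commutative projection lattice. Then
$\ca=\sum_{(i,j)\in G}q_i\cm q_j$, where $q_1,\dots,q_d$ are the minimal
intervals of the lattice and $G$ is their partial order.

\begin{corollary}[{\cite[Theorem 2.2(i)]{II}}]
With this notation,
\[
H_n(\ca;\ca\cap\ca^*)\cong H_n(\Delta(G))\ot_\ZZ\IR .
\]
\end{corollary}

\begin{proof}
Fix $i$. Tile $[0,\infty)$ by intervals of length $1$, and also by
intervals of length $\mathrm{trace}(q_i)$. Cut up the entries of
$\mathrm{diag}(1,1,\dots)$ and of $\mathrm{diag}(q_i,q_i,\dots)$ into
projections whose traces are the lengths in the common refinement, and
join corresponding pieces by partial isometries. This gives a matrix $v_i$
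over $\cm$, with finitely many nonzero entries in each row and column,
such that
\[
v_i^*v_i=\mathrm{diag}(1,1,\dots),\qquad
v_iv_i^*=\mathrm{diag}(q_i,q_i,\dots).
\]
The map $e_{ij}\ot x\mapsto v_ixv_j^*$ is a star isomorphism of
$M_d\ot M_\infty(\cm)$ onto $M_\infty(\cm)$. It carries
$A(G)\ot M_\infty(\cm)$ onto $M_\infty(\ca)$ and
$\IC^d\ot M_\infty(\cm)$ onto $M_\infty(\ca\cap\ca^*)$. Definition
\ref{def} involves only the stable algebras, so Theorem \ref{main}
applies, with $C=\cb=\cm$ and $K=K_0(\cm)=\IR$.
\end{proof}

\begin{example}
Theorem \ref{main} goes beyond regular surjections even for abelian $C$.
Let $\cb=M_3$, and let $C$ be spanned by $e_{11}+e_{22}$ and $e_{33}$, so
that $K=K_0(\cb)=\ZZ$. The projections $e_{11}+e_{22}$ and
$e_{33}\oplus e_{33}$ are equivalent over $\cb$. The corresponding corners
of $M_\infty(C)$ are $\IC$ and $M_2$, and so no normalising partial
isometry implements the equivalence. The stable homology is nevertheless
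$H_n(\Delta(G))$.
\end{example}

\begin{remark}
For a regular surjection the relations (c) follow from (a) and (b). To see
this, note that the proof of Theorem \ref{main} appeals to (c) only to
obtain $[E_q,h]=[E_{q'},h]$ for equivalent projections $q,q'$. Regularity
provides a partial isometry $v$ normalising $M_\infty(C)$ with $v^*v=q$
and $vv^*=q'$. The last step of the proof, with $F=E_q$, with $N$ large,
and with $sv$ in place of $sq$, gives $[E_q,h]=[E_{sq's^*},h]$ from (a)
alone. In the same way $[E_{q'},h]=[E_{sq's^*},h]$. Thus under the
hypotheses of \cite{II} the formula holds whichever unitaries over
$\ca\cap\ca^*$ are used to identify the homology groups of conjugate
digraph algebras.
\end{remark}

\end{document}
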